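\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\uct}{u_c^{\mathrm{top}}}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Unknotting number and concordance]{Unknotting number and concordance: One crossing change through every summand}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that one crossing change turns the connected sum of $n$ copies of the knot $6_1$ into a knot with slicing number $1$ and concordance unknotting number $n$, for both smooth and topological concordance. As a consequence, concordance unknotting number is not bounded by any function of the slicing number or of the four-ball crossing number. We also show that knots with unknotting number one do not generate the topological concordance group.
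\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The \emph{unknotting number} $u(K)$ of a knot $K\subset S^3$ counts the crossing changes in a shortest passage from $K$ to the unknot. Its oldest lower bound, found by Wendt \cite{wendt} in 1937, comes from the first homology group $H(K)$ of the double cover of $S^3$ branched over $K$. This is a finite group of odd order, and it can be generated by $u(K)$ elements.

Wendt's bound shows, for example, that the connected sum of $n$ copies of $6_1$ is best unknotted one summand at a time. This is not true of every connected sum. Brittenham and Hermiller \cite{bh25},\cite{bh26} discovered that unknotting number is not additive, showing in particular that $u(4_1\#9_{10})\leq 3<u(4_1)+u(9_{10})$; further families are given in \cite{dkt}. Their idea is to leave the standard diagram of the sum and to change a crossing which belongs to no single summand, and so can act on several at once. They then pass from one example to many by moving along minimal unknotting sequences. In this paper we also use a crossing change which acts on several summands at once, for a question about concordance.

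Owens and Strle \cite{os} studied three four-dimensional versions of unknotting number. The \emph{four-ball crossing number} $c^*(K)$ is the least number of double points of a normally immersed disk in $B^4$ with boundary $K$. The \emph{slicing number} $u_s(K)$ is the least number of crossing changes taking $K$ to a slice knot. The \emph{concordance unknotting number} $u_c(K)$ is the least value of $u$ on the smooth concordance class of $K$. We write $\uct(K)$ for the least value of $u$ on the topological (locally flat) concordance class. These satisfy
\[
c^*(K)\leq u_s(K)\leq u(K),\qquad c^*(K)\leq u_c(K)\leq u(K),\qquad \uct(K)\leq u_c(K).
\]
The invariants $u_s$ and $u_c$ use the same two operations, crossing changes and a concordance, in opposite orders. It is natural to ask whether the order matters, and we know of no example in the literature which separates any two of $c^*$, $u_s$ and $u_c$. We show that it matters as much as it possibly could, even for topological concordance. More precisely,

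\begin{theorem}\label{thm:gap}
For every $n\geq 1$ there is a knot $K_n$, obtained by one crossing change from the connected sum of $n$ copies of $6_1$, which satisfies
\[
c^*(K_n)=u_s(K_n)=1\qquad\text{and}\qquad \uct(K_n)=u_c(K_n)=u(K_n)=n.
\]
\end{theorem}

We show, further, that connected sums of knots with unknotting number one cannot imitate the effect of this crossing change, however many summands are used.

\begin{theorem}\label{thm:generate}
For $n\geq 2$ the knot $K_n$ is not topologically concordant to any connected sum of knots with unknotting number one. In particular, knots with unknotting number one do not generate the topological concordance group.
\end{theorem}

Both results come from a construction which can be applied to any knot. For a prime $p$ we write $H(K)_p$ for the $p$-primary part of $H(K)$.

\begin{theorem}\label{thm:general}
Every knot $S$ can be taken by one crossing change to a knot $K$, with $u(K)\leq u(S)$ and $H(K)\cong H(S)$, which has the following properties.
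\begin{enumerate}[(a)]
\item If $J$ is topologically concordant to $K$, then $H(S)$ is a quotient of a subgroup of $H(J)$.
\item If $J_1\#\cdots\#J_k$ is topologically concordant to $K$ and $H(S)_p$ is not cyclic, then at least one of the groups $H(J_i)_p$ is not cyclic.
\end{enumerate}
\end{theorem}

Wendt's bound is ordinarily useless for questions of concordance, since it is arbitrarily large on slice knots. Theorem \ref{thm:general} says that one crossing change can make it hold throughout a concordance class. For this the crossing change must, like those of Brittenham and Hermiller, belong to no single summand. A change made inside one summand of $6_1\#\cdots\#6_1$ leaves the other, slice, summands untouched, and so yields a knot with $u_c\leq 2$.

The closest earlier results compare concordance invariants with the four-genus $g_4$, which is a lower bound for $c^*$. Livingston \cite{liv} used Casson--Gordon invariants to find algebraically slice knots with $g_4=1$ and large concordance genus, and our proof of Theorem \ref{thm:general}(a) ends with a homology count in the same spirit. Dai, Hom, Stoffregen and Truong \cite{dhst} used knot Floer homology to find topologically slice knots with $g_4=1$ and $u_c$ arbitrarily large. Their lower bound can also be made to give an unbounded gap between $u_s$ and the \emph{smooth} invariant $u_c$, and a smooth analogue of Theorem \ref{thm:generate}; we explain how in Section \ref{sec:further}. That argument gives no information about topological concordance, which is the main concern of this paper.

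Our examples are built by hand. We begin with a nugatory crossing of $S$ and alter the arc which guides it, so that the arc clasps itself around each crossing of an unknotting sequence for $S$. Prescribing invariants by clasping a surgery curve with itself is a technique of Levine \cite{levine}, and hiding Borromean clasps along an unknotting arc is familiar from the work of Ohyama, Taniyama and Yamada \cite{oty}. Our clasps occur in pairs which cancel in every abelian representation of the knot group. Every non-trivial character of $H(S)$ detects some pair, however, and all pairs contribute with the same sign. The result is a knot whose Casson--Gordon signatures have the same non-zero jump for \emph{every} non-trivial character of prime power order.

The construction is given in Section \ref{sec:construction}, the signatures are computed in Section \ref{sec:signatures}, and the theorems are proved in Section \ref{sec:proofs}. In Section \ref{sec:further} we obtain more examples, and improve on Theorem \ref{thm:generate}:

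\vspace{0.1in}

\noindent{\bf Corollary~\ref{cor:notfg}.}
\emph{The quotient of the topological concordance group by the subgroup generated by knots with unknotting number one is not finitely generated.}

\vspace{0.1in}

We do not decide whether $c^*$ and $u_s$ can differ; this and other questions are discussed in Section \ref{sec:road}.

\section{Building the crossing change}\label{sec:construction}

Fix a knot $S$, let $n=u(S)$, and let $G=\pi_1(S^3\setminus S)$. The crossing changes in an unknotting sequence can be made simultaneously. So there are an unknot $U$ and disjoint arcs $\beta_1,\ldots,\beta_n$, meeting $U$ in their endpoints, such that $S$ is obtained from $U$ by one crossing change inside a thin ball neighborhood $B_i$ of each $\beta_i$. Let $m_i\subset\partial B_i$ be a meridian of the arc $\beta_i$. It has linking number zero with $S$. The following observation underlies the bound of Ma and Qiu \cite{mq}.

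\begin{lemma}\label{lem:generate}
The curves $m_1,\ldots,m_n$ normally generate the commutator subgroup of $G$.
\end{lemma}

\begin{proof}
Let $Z=S^3\setminus(U\cup B_1\cup\cdots\cup B_n)$. Both $U$ and $S$ meet each $B_i$ in a trivial two-string tangle. By van Kampen's theorem, $G$ is a quotient of $\pi_1(Z)$, while $\pi_1(S^3\setminus U)\cong\Z$ is the quotient of $\pi_1(Z)$ by the normal closure of the $m_i$. So the quotient of $G$ by the normal closure of the $m_i$ is cyclic. Since the $m_i$ are null-homologous, the lemma follows.
\end{proof}

Now choose a ball $B_0$, disjoint from the other $B_i$, which meets $U$ in a short unknotted arc. Join the two points of $U\cap\partial B_0$ by an arc $\alpha_0\subset\partial B_0$, and let $D_0\subset\partial B_0$ be a thin disk neighborhood of $\alpha_0$. The circle $C_0=\partial D_0$ also bounds the complementary disk $E\subset\partial B_0$, which misses both $U$ and $S$. A full twist along $D_0$ is thus a nugatory crossing change.

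Fix an integer $N\geq 1$, to be specified in Section \ref{sec:signatures}. We may draw $\alpha_0$ on $\partial B_0$ with $nN$ disjoint hairpin turns, and we assign $N$ of them to each index $i$. Consider a hairpin assigned to $i$, and call its two parallel sides $a$ and $b$, with $a$ coming first along $\alpha_0$. By an isotopy of $\beta_i$ outside of $B_0$, bring a short subarc $c$ of $\beta_i$ alongside them. There is then a small cylinder $Q\times[0,1]$, missing $U$, in which $a$, $b$ and $c$ are three vertical strands, with $a$ directed upward. In the disk $Q$, let $x$ and $y$ be standard loops, based at the point $a$, which encircle the points $b$ and $c$, respectively. Replace the strand $a$ by the strand which traces out the loop
\begin{center}
$x\,y\,x^{-1}y^{-1}$\hskip.2in (*)
\end{center}
as it rises through the cylinder. We carry the band $D_0$ along with this strand by parallel translation, and take $B_i$ thin enough to miss it.

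Doing this at every hairpin turns $\alpha_0$ into an arc $\alpha$, and $D_0$ into a disk $D$. This disk meets $S$ in two points, of opposite sign. Let $C=\partial D$, and let $K$ be the image of $S$ after $+1$ surgery on $C$. Then $K$ is obtained from $S$ by one crossing change.

\begin{lemma}\label{lem:upper}
The knot $K$ satisfies $u(K)\leq n$.
\end{lemma}

\begin{proof}
Undoing the crossing changes in $B_1,\ldots,B_n$ takes $K$ to the image of $U$ under surgery on $C$. When the strand $c$ is erased, the loop (*) is null-homotopic in $Q\setminus b$. So $C$ is isotopic to $C_0$ in $S^3\setminus U$, and surgery on $C$ leaves $U$ unknotted.
\end{proof}

If we keep the strand $c$, we can still straighten $a$ by allowing it to cross $b$ twice, once for each of the letters $x^{\pm1}$ in (*). This gives a regular homotopy from $C$ to $C_0$ in $S^3\setminus S$. In particular, $C$ is null-homotopic there.

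Let $Y(S)$ denote zero surgery on $S$, and let $\pi=\pi_1(Y(S))$. Form a 4-manifold $X$ by attaching a 2-handle to $Y(S)\times[0,1]$ along $C\times\{1\}$, with framing $+1$. Since $C$ has linking number zero with $S$, we have $\partial X=Y(K)\sqcup -Y(S)$. The core of the handle, the trace of our homotopy, and the disk $E$ together form an immersed sphere $A\subset X$. We have $X\simeq Y(S)\vee S^2$, with $A$ representing the second factor, and so $\pi_1(X)=\pi$. Let $\lambda\in\Z[\pi]$ be the equivariant intersection number of $A$ with itself.

\begin{lemma}\label{lem:lambda}
For a suitable choice of the direction of the loop $x$ at each hairpin,
\[
\lambda=1-(1-\mu)\,\theta\,(1-\mu^{-1}),\qquad \theta=\sum_{j=1}^{nN}\bigl(2-g_j-g_j^{-1}\bigr).
\]
Here $\mu$ is a meridian of $S$, and $g_j$ is a conjugate of $m_i^{\pm1}$ when the $j$-th hairpin is assigned to $i$.
\end{lemma}

\begin{proof}
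By \cite[Theorem~5.2]{wall},
\[
\lambda=e+\sum_q\epsilon_q\,(h_q+h_q^{-1}),
\]
where $e$ is an integer, and $q$ runs over the double points of $A$, with signs $\epsilon_q$ and group elements $h_q$. These double points are the self-crossings of $C$ during the homotopy.

The circle $C$ consists of two oppositely directed edges parallel to $\alpha$, joined around the endpoints of $\alpha$. Place the basepoint on the first edge, near the initial point of $\alpha$. A path along $C$ to a point of the first edge is homotopic to the corresponding path along $\alpha$. A path along $C$ to a point of the second edge first rounds the initial point of $\alpha$. It is therefore homotopic to $\mu$ followed by the corresponding path along $\alpha$, where $\mu$ is a suitably oriented meridian of $S$ at that point.

Suppose that $\alpha$ crosses itself. Let $g$ be the loop which follows $\alpha$ to the crossing on one sheet and returns on the other. Then $C$ crosses itself four times, with group elements $g$, $\mu g$, $g\mu^{-1}$, $\mu g\mu^{-1}$ and signs $\epsilon,-\epsilon,-\epsilon,\epsilon$, where $\epsilon$ depends on the direction of the crossing. Together these contribute
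\[
\epsilon\,(1-\mu)(g+g^{-1})(1-\mu^{-1})
\]
to $\lambda$.

At the $j$-th hairpin $\alpha$ crosses itself twice, in opposite directions. The loop $x$ is null-homotopic in the complement of $S$, as is the entire loop (*), so the other hairpins have no effect on the two group elements. At the crossing for the letter $x$, the loop $g$ runs once around the hairpin, which bounds a disk in $\partial B_0\setminus S$; hence $g=1$. At the crossing for $x^{-1}$ the outgoing path has also traversed $y$, and so $g$ is a conjugate $g_j$ of $m_i^{\pm1}$. The hairpin therefore contributes
\[
\pm(1-\mu)(2-g_j-g_j^{-1})(1-\mu^{-1}).
\]
Reversing $x$ reverses both crossings, so we can arrange that the sign is negative.

Finally, the augmentation of $\lambda$ is the ordinary self-intersection number of $A$, which is the framing $+1$. The contributions above have augmentation zero, and so $e=1$.
\end{proof}

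\section{The Casson--Gordon signatures of $K$}\label{sec:signatures}

We first recall the invariants that we need. For any knot $J$, let $M(J)$ be the connected double cover of $Y(J)$. Then $H_1(M(J))=H(J)\oplus\Z$, where the second summand is generated by the preimage of a meridian, and the deck transformation acts on $H(J)$ by $-1$.

Let $\chi\colon H(J)\to S^1$ be a character whose order $m$ is a prime power; here and below we allow $m=1$. Together with the projection to $\Z$, it defines a homomorphism $\pi_1(M(J))\to\Z/m\times\Z$. For some $r\geq1$, the union of $r$ copies of $M(J)$ bounds a compact oriented 4-manifold $V$ over which this homomorphism extends. For a transcendental number $\omega\in S^1$, sending the generator of $\Z$ to $\omega$ gives a character $\phi\colon\pi_1(V)\to S^1$ extending $\chi$, and we set
\[
s_J(\chi,\omega)=\frac1r\bigl(\sign_\phi V-\sign V\bigr),
\]
where $\sign_\phi$ is the signature with coefficients twisted by $\phi$. This number does not depend on $r$ or $V$. It is the signature at $\omega$ of the invariant $\tau(J,\chi)$ of Casson and Gordon \cite{cg}.

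The group $H(J)$ carries a non-singular linking form $\ell$. For $z\in H(J)$ let $\chi_z=\exp(2\pi i\,\ell(z,\cdot))$; this character has the same order as $z$. We will use three standard facts.

\begin{enumerate}[(1)]
\item The circle can be cut into finitely many arcs, on each of which $s_J(\chi,\cdot)$ is constant. (The twisted intersection form of $V$ is obtained by substituting $t=\omega$ in a hermitian matrix of rational functions.)
\item We have $s_{J\#J'}(\chi\oplus\chi',\omega)=s_J(\chi,\omega)+s_{J'}(\chi',\omega)$, and the linking form of $J\#J'$ is the orthogonal sum of those of $J$ and $J'$ \cite{gilmer},\cite{litherland}.
\item If $J$ is topologically slice, then there is a subgroup $P\subset H(J)$ with $P=P^\perp$ such that $s_J(\chi_z,\omega)=0$ for every $z\in P$ of prime power order and every transcendental $\omega$ \cite{cg}.
\end{enumerate}

The proof of (3) applies to locally flat disks because they have normal bundles \cite{fq}. For $z=0$, it reduces to the vanishing of the Tristram--Levine signatures of $J$ at $-1$ and at $\pm\sqrt\omega$.

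\begin{lemma}\label{lem:integer}
For any knot $J$, any character $\chi$ of prime power order, and any transcendental $\omega_0,\omega_1\in S^1$, the difference $s_J(\chi,\omega_1)-s_J(\chi,\omega_0)$ is an integer.
\end{lemma}

\begin{proof}
The oriented bordism group $\Omega_3(\Z/m\times\Z)$ is isomorphic to $\Omega_3(\Z/m)\oplus\Omega_2(\Z/m)$, and $\Omega_2(\Z/m)=H_2(\Z/m)=0$. So there is a bordism $W$ over $\Z/m\times\Z$ from $M(J)$ to a 3-manifold $L$ whose homomorphism to $\Z$ is trivial. For some $r$, the union of $r$ copies of $L$ bounds a manifold $V'$ over $\Z/m$. Take $V=rW\cup V'$. By Novikov additivity,
\[
s_J(\chi,\omega)=\sign_\phi W-\sign W+\tfrac1r\bigl(\sign_\phi V'-\sign V'\bigr),
\]
and the last term does not depend on $\omega$.
\end{proof}

We now return to the knots $S$ and $K$ of Section \ref{sec:construction}.

\begin{proposition}\label{prop:key}
We have $H(K)\cong H(S)$. If $N$ is sufficiently large, then there are transcendental numbers $\omega_0,\omega_1\in S^1$ such that, for every character $\chi$ of $H(K)$ of prime power order,
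\[
s_K(\chi,\omega_1)-s_K(\chi,\omega_0)=
\begin{cases}
0&\text{if $\chi$ is trivial,}\\
2&\text{otherwise.}
\end{cases}
\]
\end{proposition}

\begin{proof}
Let $\widetilde X$ be the connected double cover of $X$. It is a cobordism from $M(S)$ to $M(K)$, built with two 2-handles. They are attached to $M(S)$ along null-homotopic curves, so $H_1(M(S))\to H_1(\widetilde X)$ is an isomorphism.

Each $g_j$ is null-homologous in $Y(S)$, so $\lambda$ maps to $1$ in $\Z[\Z/2]$. The two lifts of $A$ therefore have the identity as their intersection matrix. It follows that they generate $H_2(\widetilde X,M(K))\cong\Z^2$. Since $H_1(\widetilde X,M(K))=0$, the map $H_1(M(K))\to H_1(\widetilde X)$ is also an isomorphism. These isomorphisms match the preimages of the meridians. We use them to identify $H(K)$ with $H(S)$.

A pair $(\chi,\omega)$ thus defines a character $\phi$ of $\pi_1(\widetilde X)$ which restricts to the required character at each end. Gluing $r$ copies of $\widetilde X$ to a manifold $V$ for $S$ gives
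\begin{equation}\label{eq:glue}
s_K(\chi,\omega)=s_S(\chi,\omega)+\sign_\phi\widetilde X-\sign\widetilde X.
\end{equation}
Let $\rho\colon\pi\to U(2)$ be the representation induced from $\phi$. The $\phi$-twisted intersection form of $\widetilde X$ is the $\rho$-twisted intersection form of $X\simeq Y(S)\vee S^2$. Classes which come from $Y(S)$ lie in its radical, and so $\sign_\phi\widetilde X$ is the signature of the $2\times2$ hermitian matrix $\rho(\lambda)$.

Write $\omega=e^{i\vartheta}$ with $0<\vartheta<\pi$. The matrix $\rho(\mu)$ has trace zero and square $\omega I$, so its eigenvalues are $\pm e^{i\vartheta/2}$. An element $g$ of the commutator subgroup of $\pi$ lifts to a loop representing a class in $H(S)$. Since the deck transformation acts by $-1$, we have $\rho(g)=\operatorname{diag}\bigl(\chi(g),\overline{\chi(g)}\bigr)$. Hence $\rho(2-g-g^{-1})=|1-\chi(g)|^2I$. This scalar is unchanged if $g$ is conjugated or inverted, and so
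\[
\rho(\theta)=c(\chi)I,\qquad\text{where}\quad c(\chi)=N\sum_{i=1}^n|1-\chi(m_i)|^2.
\]
By Lemma \ref{lem:lambda}, the eigenvalues of $\rho(\lambda)$ are
\begin{equation}\label{eq:eigen}
1-4c(\chi)\sin^2(\vartheta/4)\qquad\text{and}\qquad 1-4c(\chi)\cos^2(\vartheta/4).
\end{equation}

If $c(\chi)=0$, then $\rho$ kills every $m_i$. By Lemma \ref{lem:generate} it then kills the commutator subgroup of $\pi$, which maps onto $H(S)$, and so $\chi$ is trivial. Thus $c(\chi)>0$ for every non-trivial $\chi$.

We now make three choices, in order. First, using (1) and the finiteness of $H(S)$, choose a transcendental $\omega_0=e^{i\vartheta_0}$, with $0<\vartheta_0<\pi$, such that each of the functions $s_S(\chi,e^{i\vartheta})$ is constant for $0<\vartheta\leq\vartheta_0$. This choice depends only on $S$. Second, take $N$ so large that
\begin{equation}\label{eq:N}
4c(\chi)\sin^2(\vartheta_0/4)>1\qquad\text{for every non-trivial }\chi.
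\end{equation}
Third, choose a transcendental $\omega_1=e^{i\vartheta_1}$, with $0<\vartheta_1<\vartheta_0$, such that $4c(\chi)\sin^2(\vartheta_1/4)<1$ for every $\chi$.

Suppose that $\chi$ is non-trivial. Since $\cos^2(\vartheta/4)>\frac12>\sin^2(\vartheta_0/4)$, the second eigenvalue in \eqref{eq:eigen} is negative at both $\omega_0$ and $\omega_1$. The first is negative at $\omega_0$ and positive at $\omega_1$. So $\sign_\phi\widetilde X$ is $-2$ at $\omega_0$ and $0$ at $\omega_1$. If $\chi$ is trivial, then $\rho(\lambda)=I$ at both points. The remaining terms on the right side of \eqref{eq:glue} agree at $\omega_0$ and $\omega_1$, and the proposition follows.
\end{proof}

\section{Proofs of the Theorems}\label{sec:proofs}

Theorem \ref{thm:general}(b) needs one fact about functions on finite groups. For a subgroup $R$ of an abelian group we write $\mathbf 1_R$ for its indicator function.

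\begin{lemma}\label{lem:cyclic}
Let $p$ be an odd prime, let $\Gamma$ be a finite abelian $p$-group, and let $R$ be a subgroup such that $\Gamma/R$ is not cyclic. Then $2\cdot\mathbf 1_R$ is not a sum of integer-valued functions each of which factors through a cyclic quotient of $\Gamma$.
\end{lemma}

\begin{proof}
Suppose that $2\cdot\mathbf 1_R=\sum_T f_T$, where $T$ runs over the subgroups with $\Gamma/T$ cyclic, and $f_T\colon\Gamma\to\Z$ is invariant under translation by $T$. When a function is expanded in the characters of $\Gamma$, it is $T$-invariant exactly when all of the characters which occur are trivial on $T$.

We first arrange that $f_T=0$ unless $T\supset R$. If this is not yet so, choose $T$ minimal among the subgroups with $f_T\neq0$ and $T\not\supset R$. Let $\psi$ be any character with kernel $T$. It does not occur in $\mathbf 1_R$. It can occur in $f_{T'}$ only if $T'\subset T$, and minimality then forces $T'=T$. So $\psi$ does not occur in $f_T$ either.

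Thus $f_T$ involves only non-faithful characters of the cyclic $p$-group $\Gamma/T$. All of these are trivial on its unique subgroup $T^+/T$ of order $p$. So $f_T$ is $T^+$-invariant, and we may absorb it into $f_{T^+}$. This lowers the sum of the indices of the subgroups which appear, and so after finitely many steps they all contain $R$.

The equation now descends to $\Gamma/R$, which contains a subgroup $F\cong\Z/p\times\Z/p$. Sum both sides over $F$. The left side gives $2$. Each $f_T$ is invariant under the kernel of $F\to\Gamma/T$, which is non-trivial since $\Gamma/T$ is cyclic. So the right side gives a multiple of $p$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $K$ be the knot of Section \ref{sec:construction}, with $N$, $\omega_0$ and $\omega_1$ as in Proposition \ref{prop:key}. That proposition and Lemma \ref{lem:upper} give $H(K)\cong H(S)$ and $u(K)\leq u(S)$. For any knot $L$ and any $z\in H(L)$ of prime power order, set
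\[
\delta_L(z)=s_L(\chi_z,\omega_1)-s_L(\chi_z,\omega_0).
\]
This is an integer, by Lemma \ref{lem:integer}. We have $\delta_K(0)=0$, and $\delta_K(z)=2$ for $z\neq0$.

Suppose that $J$ is topologically concordant to $K$, and let $L$ be the reversed mirror image of $J$. Then $H(L)\cong H(J)$, and $K\#L$ is topologically slice. By (2) and (3) there is a subgroup $P=P^\perp$ of $H(K)\oplus H(L)$ such that
\begin{equation}\label{eq:vanish}
\delta_K(z)+\delta_L(w)=0\qquad\text{for every $(z,w)\in P$ of prime power order.}
\end{equation}
Taking $(z,w)=(0,0)$ shows that $\delta_L(0)=0$. If $P\cap H(K)$ were non-zero, it would contain an element $(z,0)$ of prime order, and \eqref{eq:vanish} would read $2=0$. So $P\cap H(K)=0$.

This has two consequences. First, the projection $P\to H(L)$ is injective. Second, the projection $P\to H(K)$ is surjective: an element of $H(K)$ orthogonal to its image lies in $P^\perp\cap H(K)=0$, and the linking form of $K$ is non-singular. So $H(K)$ is a quotient of a subgroup of $H(L)$, which proves (a).

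For (b), suppose that $J=J_1\#\cdots\#J_k$, with every $H(J_i)_p$ cyclic, while $H(S)_p$ is not cyclic. In particular, $p$ is odd. Write $L=L_1\#\cdots\#L_k$, where $L_i$ is the reversed mirror image of $J_i$. Let $\Gamma$ be the $p$-primary part of $P$, and let $R$ be the kernel of the projection $\Gamma\to H(K)_p$. This projection is surjective, so $\Gamma/R$ is not cyclic.

For $\gamma=(z,w_1,\ldots,w_k)\in\Gamma$ we have $\delta_K(z)=2-2\cdot\mathbf 1_R(\gamma)$. So \eqref{eq:vanish} and (2) give
\[
2\cdot\mathbf 1_R(\gamma)=2+\sum_{i=1}^k\delta_{L_i}(w_i).
\]
Each $w_i$ lies in the cyclic group $H(L_i)_p$. Every term on the right, including the constant, is therefore an integer-valued function which factors through a cyclic quotient of $\Gamma$. This contradicts Lemma \ref{lem:cyclic}, and completes the proof of Theorem \ref{thm:general}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
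The knot $6_1$ is smoothly slice, and has $u(6_1)=1$ and $H(6_1)\cong\Z/9$. Let $S_n$ be the connected sum of $n$ copies of $6_1$. Then $S_n$ is smoothly slice and $H(S_n)\cong(\Z/9)^n$, so that $u(S_n)=n$ by Wendt's bound. Let $K_n$ be the knot which Theorem \ref{thm:general} provides for $S=S_n$. Then $u(K_n)\leq n$ and $c^*(K_n)\leq u_s(K_n)\leq1$.

If $J$ is topologically concordant to $K_n$, then $(\Z/9)^n$ is a quotient of a subgroup of $H(J)$. The number of generators needed for a finite abelian group does not increase on passing to subgroups or quotients. So $H(J)$ needs at least $n$ generators, and $u(J)\geq n$ by Wendt's bound. Consequently
\[
n\leq\uct(K_n)\leq u_c(K_n)\leq u(K_n)\leq n.
\]
In particular $K_n$ is not slice, in either category, and so $c^*(K_n)=u_s(K_n)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generate}]
By Wendt's bound, a knot $J$ with $u(J)=1$ has $H(J)$ cyclic. For $n\geq2$ the group $H(S_n)_3\cong(\Z/9)^n$ is not cyclic, and so the first statement follows from Theorem \ref{thm:general}(b). The knots with unknotting number one are closed under reversal and mirroring. Every non-trivial element of the subgroup they generate is therefore represented by a connected sum of such knots, which gives the second statement.
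\end{proof}

\section{Further examples, via Gordian adjacency}\label{sec:further}

A knot is \emph{Gordian adjacent} to $K$ if it occurs in a minimal unknotting sequence for $K$. In \cite{bh26}, non-additivity is inherited along such sequences. Our examples behave similarly, and can be chosen to make up an entire minimal unknotting sequence.

\begin{corollary}\label{cor:sequence}
For every $n\geq1$ there is a minimal unknotting sequence $K_n,K_{n-1},\ldots,K_1,U$ in which, for each $k$, the knot $K_k$ satisfies $c^*(K_k)=u_s(K_k)=1$ and $\uct(K_k)=u_c(K_k)=u(K_k)=k$.
\end{corollary}

\begin{proof}
Construct $K_n$ from $S_n$, using for $\beta_i$ an unknotting arc in the $i$-th summand, and let $K_k$ be the result of undoing the crossing changes in $B_{k+1},\ldots,B_n$. As in Lemma \ref{lem:upper}, the strands (*) at the hairpins assigned to $k+1,\ldots,n$ can then be straightened. So $K_k$ is the result of our construction applied to $S_k$, with the same value of $N$.

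It remains to see that one $N$ serves for every $k$. By (2), a choice of $\vartheta_0$ which is suitable for $6_1$ is suitable for every $S_k$. A non-trivial character of $(\Z/9)^k$ has $c(\chi)\geq N|1-e^{2\pi i/9}|^2$. So \eqref{eq:N} holds for all $k$ once $N$ is large enough, and the proof of Theorem \ref{thm:gap} applies to each $K_k$.
\end{proof}

Unknotting number, slicing number and four-ball crossing number each change by at most one under a crossing change. Theorem \ref{thm:gap} shows that there is no such bound for $u_c$ or $\uct$. The same failure occurs next to every concordance class, and for other invariants as well.

\begin{corollary}\label{cor:every}
For every knot $L$ and every $n\geq1$, the knot $L\#S_n$, which is smoothly concordant to $L$, is one crossing change away from a knot $K$ with the following property. Every knot topologically concordant to $K$ has unknotting number at least $n$, bridge number at least $n+1$, and genus at least $n/2$.
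\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:general}(a) to $S=L\#S_n$. If $J$ is topologically concordant to $K$, then $H(J)$ needs at least $n$ generators. But $H(J)$ can be generated by $u(J)$ elements, by $b(J)-1$ elements, where $b(J)$ is the bridge number, and by $2g(J)$ elements, where $g(J)$ is the genus.
\end{proof}

Varying the prime in Theorem \ref{thm:general}(b) gives the improvement of Theorem \ref{thm:generate} promised in Section \ref{sec:intro}.

\begin{corollary}\label{cor:notfg}
The quotient of the topological concordance group by the subgroup generated by knots with unknotting number one is not finitely generated.
\end{corollary}

\begin{proof}
Given finitely many knots $L_1,\ldots,L_r$, choose an odd prime $p$ which divides none of the orders $|H(L_i)|$. Let $S$ be the connected sum of the torus knot $T(2,p)$ and its mirror image, so that $H(S)\cong(\Z/p)^2$, and let $K$ be given by Theorem \ref{thm:general}. The knots $L_i$, their reversed mirror images, and the knots with unknotting number one all have cyclic (possibly trivial) $p$-primary homology. So $K$ is not topologically concordant to any connected sum of them.
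\end{proof}

We note that the knots $K$ in this proof have slicing number one. The same proof applies to the larger subgroup generated by all knots $J$ with $H(J)$ cyclic, which also contains every two-bridge knot.

\smallskip

For comparison, here is what can be deduced in the smooth category from \cite{dhst}. That paper constructs integer-valued smooth concordance homomorphisms $\varphi_j$, for $j\geq1$, such that $\varphi_j(K)\neq0$ implies $u_c(K)\geq j$, and such that $\varphi_j(T(j+1,j+2))\neq0$. Some pair of consecutive knots $J,J'$ in an unknotting sequence for this torus knot must have different values of $\varphi_j$. The connected sum of $J$ with the reversed mirror image of $J'$ then has $u_s\leq1$ and $u_c\geq j$. Moreover, $\varphi_2$ vanishes on every connected sum of knots with unknotting number one. The $\varphi_j$ are not invariants of topological concordance, and so neither observation bounds $\uct$ or gives Theorem \ref{thm:generate}.

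\section{The road ahead}\label{sec:road}

Theorem \ref{thm:gap} settles two of the three comparisons among the invariants of Owens and Strle, and leaves open whether $c^*(K)=u_s(K)$ for every knot $K$. This equality would make the slicing number a concordance invariant. One way for it to fail would be for a \emph{slice} knot $S$ to satisfy $u_s(K\#S)<u_s(K)$, in the way that the symbionts of \cite{bh26} help one another to unknot. Detecting such a pair would need a lower bound for $u_s$ which is not a concordance invariant, and the methods of this paper do not supply one.

It would also be interesting to know how far Theorem \ref{thm:generate} extends. The proof of Lemma \ref{lem:cyclic} relies on the fact that a non-trivial cyclic $p$-group has only one subgroup of order $p$, and so it says nothing about summands with unknotting number two. We nevertheless expect that no bound on the unknotting numbers of the summands is enough.

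\begin{conjecture}\label{conj:filtration}
For every $m\geq1$ there is an $n$ such that $K_n$ is not topologically concordant to any connected sum of knots with unknotting number at most $m$.
\end{conjecture}

Theorem \ref{thm:generate} is the case $m=1$. The cyclic branched covers of higher order, which we have not used, are a natural place to look for the remaining cases.

\end{document}
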